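\documentclass[12pt]{amsart}
\usepackage[left=2cm,top=2cm,right=3cm,nofoot]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The sharp range for nodal solutions]{The sharp range for nodal solutions of Yamabe-type equations on cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study invariant solutions of $-\Delta_g u+\lambda u=|u|^{q-1}u$ on a closed cohomogeneity one manifold $(M^n,g)$ whose orbit space is an interval, for every $q>1$ and with no curvature assumption. The numbers of nodal components that occur always form an initial segment of the non-negative integers, and we decide when this segment is infinite. Only one configuration is left out, and there we prove that the geometry near the two end orbits does not determine the answer. Below the critical exponent of the action, the solution with $k$ nodal components is unique up to sign for large $k$. For the Yamabe equation of positive type and an action with fixed points, every $k$ occurs if and only if $n>4\omega+10$ at some fixed point, where $\omega$ is the order of vanishing of the Weyl tensor.
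\end{abstract}
\maketitle

\section{Introduction}

Consider a closed connected Riemannian manifold $(M^n,g)$, $n\geq 3$, with scalar curvature ${\bf s}_g$ and positive Yamabe constant, and put $a_n=\frac{4(n-1)}{n-2}$. Up to scaling, the metrics of constant scalar curvature conformal to $g$ correspond to the positive solutions of the {\it Yamabe equation}
\begin{equation}\label{YE}
-a_n\Delta_g u+{\bf s}_g u=|u|^{\frac{4}{n-2}}u .
\end{equation}
Solutions which change sign are called {\it nodal}. W. Ding \cite{Ding} found infinitely many on the round sphere. B. Ammann and E. Humbert \cite{AH} found one whenever $n\geq 11$ and $g$ is not locally conformally flat, and M. Clapp and J. C. Fern\'andez \cite{CF} obtained multiplicity results in the presence of symmetries.

\vspace{.3cm}

When the symmetry is large enough one can also prescribe the nodal set. Throughout the article a compact connected group $G$ acts isometrically on $M$ with cohomogeneity one, and $M/G$ is an interval. (If $M/G$ is a circle, an invariant solution has an even number of nodal components.) We call $M_1,M_2$ the orbits over the endpoints and $N_1,N_2\geq 1$ their codimensions, and we set
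$$p_i=\frac{N_i+2}{N_i-2}\quad (p_i=\infty\ \text{ if } N_i\leq 2),\qquad p_G=\min\{p_1,p_2\}.$$
We consider the Yamabe-type equations
\begin{equation}\label{YTE}
-\Delta_g u+\lambda u=|u|^{q-1}u ,\qquad q>1,
\end{equation}
where $\lambda$ is a smooth invariant function such that $-\Delta_g+\lambda$ is positive definite. After multiplying $u$ by a constant this includes (\ref{YE}), and also $-\Delta_g u+\lambda u=\lambda|u|^{q-1}u$ with $\lambda$ a positive constant. The nodal set of a non-zero invariant solution is a finite union of principal orbits. We let
$$\cZ=\{k\geq 0:\ \text{(\ref{YTE}) has an invariant solution $u\not\equiv0$ which vanishes on exactly $k$ orbits}\}.$$

J. C. Fern\'andez and J. Petean \cite{FP} introduced a double shooting method to prescribe $k$ on the round sphere; see also \cite{FPP}. With this method J. Julio-Batalla and J. Petean \cite[Theorem 1.1]{JP} proved that $\cZ$ contains every positive integer if $\lambda$ is constant, the Ricci curvature is positive and $q<p_G$. For the Yamabe equation, variational proofs were given on the sphere in \cite{CSS}, and in \cite{FPT} for metrics of positive scalar curvature and a class of actions without fixed points. Without curvature assumptions, infinitely many nodal solutions were obtained in \cite{J} and unbounded continua of them in \cite{St}. Nondegeneracy of solutions with one nodal component on the sphere is studied in \cite{NP}. The constructions in these works take place in the compact range $q<p_G$. In particular they do not cover the Yamabe equation when the action has a fixed point.

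\vspace{.3cm}

In this article we treat all exponents. Let $t\in[0,d]$ be the distance to $M_1$, let $\rho(t)$ be the volume of the principal orbit at distance $t$, and let $h=\rho_t/\rho$ be its mean curvature. Define
\begin{equation}\label{P}
P=\rho^{\frac{2(q-1)}{q+3}}\left(\lambda+\frac{2}{q+3}\,h_t+\frac{2(q+1)}{(q+3)^2}\,h^2\right).
\end{equation}
We call $M_i$ {\it subcritical}, {\it critical} or {\it supercritical} according as $q<p_i$, $q=p_i$ or $q>p_i$. Near a critical orbit $P$ is a smooth even function of the distance $\tau$ to that orbit. We call $M_i$ {\it oscillatory} if it is critical and
$$P=P|_{M_i}-c\,\tau^{\ell}+O(\tau^{\ell+2})\qquad\text{with}\qquad c>0,\quad 2\leq\ell<\frac{N_i-2}{2}.$$
For example, if $N=N_i$ and $\rho$ is proportional to $\tau^{N-1}(1+a\tau^2+\cdots)$, then the coefficient of $\tau^2$ in $P$ has the sign of $\lambda|_{M_i}+\frac{3N(N-2)}{2(N-1)}a$. Finally, one orbit is {\it smaller} than another if it has smaller dimension, or the same dimension and smaller volume. Points have volume $1$.

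\begin{theorem}\label{main}
For every $q>1$, if $k\in\cZ$ then $0,1,\dots,k-1\in\cZ$. Moreover:
\begin{itemize}
\item[(a)] If $q<p_G$, then every $k\geq0$ belongs to $\cZ$. For all large $k$ the invariant solution with $k$ nodal components is unique up to sign, and it is nondegenerate among invariant functions.
\item[(b)] If one of $M_1,M_2$ is oscillatory and the other is not smaller (so that $q=p_G$), then every $k\geq 0$ belongs to $\cZ$.
\item[(c)] If $q\geq p_G$ and neither $M_1$ nor $M_2$ is oscillatory, then $\cZ$ is finite.
\end{itemize}
\end{theorem}

So the bound $p_G$ in \cite{JP} is sharp on every manifold: for $q\neq p_1,p_2$, and for all $q$ if $n\leq6$, every $k$ occurs if and only if $q<p_G$. Exactly one configuration is not covered by (a), (b) and (c). In that configuration no criterion in terms of the geometry near $M_1\cup M_2$ can exist:

\begin{theorem}\label{rest}
Let $\lambda>0$ be constant. Suppose that $M_1$ is oscillatory, and that $M_2$ is smaller than $M_1$ and not oscillatory. Then there are two invariant metrics, both equal to $g$ near $M_1\cup M_2$, such that $\cZ$ contains every $k\geq0$ for the first and is finite for the second.
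\end{theorem}

This configuration never arises for the Yamabe equation, and there the criterion is a condition on the Weyl tensor $W$. Let $\omega(x)$ be the least $j$ such that $\nabla^jW(x)\neq0$, with $\omega(x)=\infty$ if there is none.

\begin{corollary}\label{yamabe}
Suppose that $(M,g)$ has positive Yamabe constant. If $G$ has no fixed points, or if it has a fixed point $x$ with
$$n>4\,\omega(x)+10,$$
then for each $k\geq 0$ equation (\ref{YE}) has an invariant solution whose nodal set consists of exactly $k$ principal orbits. In all other cases the number of nodal components of the invariant solutions is bounded.
\end{corollary}

On the complex, quaternionic and octonionic projective spaces which are not spheres, $W$ vanishes nowhere. Taking the isotropy action of a point we get:

\begin{corollary}
On $\mathbb{CP}^m$ with $m\geq6$, on $\mathbb{HP}^m$ with $m\geq3$ and on $\mathbb{OP}^2$, the Yamabe equation has for each $k$ a radial solution whose nodal set consists of exactly $k$ concentric geodesic spheres. On $\mathbb{CP}^m$ with $2\leq m\leq5$ and on $\mathbb{HP}^2$ such solutions exist for only finitely many $k$.
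\end{corollary}

The proofs use a classical transformation of Emden--Fowler type, which turns (\ref{YTE}) into $v''-Pv+|v|^{q-1}v=0$. The two shooting curves are those of \cite{FP,JP}; by starting them at the zero solution we need no monotonicity of $h$. Existence is proved by the method of Z. Nehari \cite{Ne}. For $q<p_G$ this is routine, and what is new in (a) is the uniqueness, which comes from differentiating with respect to the initial value, in the spirit of \cite{Co}. For (b) we adapt the induction on $k$ of G. Cerami, S. Solimini and M. Struwe \cite{CeSoSt} for the Brezis--Nirenberg problem in a ball of dimension at least $7$. For that problem with a small parameter, the restriction on the dimension is necessary by \cite{ABP}, and the threshold $\ell<(N-2)/2$ was found in \cite{EGPV} for small multiples of the weight $|x|^{\ell-2}$.

Section 2 contains the reduction and derives Corollary \ref{yamabe} from Theorem \ref{main}. The two theorems are proved in Sections 3 and 4.

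\section{Preliminaries: reduction to an equation of Emden--Fowler type}

The orbit at distance $t$ from $M_1$ is the diffeomorphic image, under the normal exponential map, of the normal sphere bundle of radius $t$. We integrate the Jacobian of this map and use the antipodal symmetry of the fibers to obtain
\begin{equation}\label{rho}
\rho(t)=\kappa_1t^{N_1-1}\sigma(t),\qquad \kappa_1=|S^{N_1-1}|\vol(M_1),
\end{equation}
with $\sigma$ smooth and even, and $\sigma(0)=1$. The function $\lambda(t)$ is also smooth and even at $0$. Every statement about $M_1$ has a counterpart for $M_2$, obtained by replacing $t$ by $d-t$, and we will use it without comment.

The invariant solutions of (\ref{YTE}) are the solutions $u\in C^2[0,d]$ of
\begin{equation}\label{ODE}
(\rho u_t)_t=\rho\,(\lambda u-|u|^{q-1}u)
\end{equation}
with $u_t(0)=u_t(d)=0$. The contraction principle, applied to the twice integrated equation, gives a unique local solution $u_\alpha$ with $u_\alpha(0)=\alpha$ and $\partial_tu_\alpha(0)=0$. It depends in a $C^1$ way on $\alpha$. Likewise $u^*_\beta$ denotes the solution with $u^*_\beta(d)=\beta$ and $\partial_tu^*_\beta(d)=0$. By uniqueness, a non-zero invariant solution has only simple zeroes, and none at $0$ or $d$.

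Now put
$$\psi=\rho^{\frac2{q+3}},\qquad ds=\psi^{-\frac{q-1}2}dt,\qquad v=\psi u,\qquad v_\alpha=\psi u_\alpha.$$
Primes will denote derivatives with respect to $s$. We have $\rho\,dt=\psi^{q+1}ds$ and $\rho u_t=\psi^2u'$. Hence
\begin{equation}\label{conj}
\psi^q(-\Delta_g+\lambda)u=-v''+Pv,\qquad P=\frac{\psi''}{\psi}+\lambda\psi^{q-1},
\end{equation}
and expanding $\psi''$ shows that $P$ is the function (\ref{P}). Equation (\ref{ODE}) becomes
\begin{equation}\label{EF}
v''-Pv+|v|^{q-1}v=0 .
\end{equation}
The energy of a solution and its derivative are
$$H=\frac{v'^2}2-\frac{Pv^2}2+\frac{|v|^{q+1}}{q+1},\qquad H'=-\frac12P'v^2 .$$
On an interval $[s_1,s_2]$ where $|P|\leq A$ we have $v^2+v'^2\leq C_A(1+H_+)$, and therefore
\begin{equation}\label{energy}
-C_A\int_{s_1}^{s_2}(P')_+\,ds\ \leq\ \log\frac{1+H_+(s_2)}{1+H_+(s_1)}\ \leq\ C_A\int_{s_1}^{s_2}|P'|\,ds .
\end{equation}
In particular all solutions of (\ref{ODE}) extend to $(0,d)$. We write $\asymp$ for equality up to a factor which is bounded between positive constants.

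\begin{propo}\label{ends}
The following statements hold near $M_1$.
\begin{itemize}
\item[(i)] If $M_1$ is subcritical, we may take $s=0$ at $M_1$. Then $P=O(s^{-2})$ and $P'=O(s^{-3})$.
\item[(ii)] Otherwise $s\to-\infty$ at $M_1$, $P'$ is integrable, and $v_\alpha,v_\alpha'\to0$. Moreover $P\to\mu_1^2$ and $\psi'/\psi\to\mu_1$, where $\mu_1=0$ in the supercritical case and $\mu_1=\frac{N_1-2}2\kappa_1^{1/(N_1-1)}$ in the critical case. In the critical case $\psi\asymp t^{(N_1-2)/2}\asymp e^{\mu_1s}$.
\item[(iii)] If $M_1$ is oscillatory, then $-P'\asymp e^{\nu s}$ for some $\nu\in(0,\mu_1)$. If it is neither subcritical nor oscillatory, then either $P'>0$, or $M_1$ is critical and $P'=O(e^{\mu_1s})$.
\end{itemize}
\end{propo}

\begin{proof}
Let $N=N_1$ and $b=(N-1)(q-1)/(q+3)$. The orbit is subcritical, critical or supercritical according as $b<1$, $b=1$ or $b>1$. By (\ref{rho}), the functions $t^{-b}\,dt/ds$, $t^{1-b}\psi'/\psi$ and $t^{2-2b}P$ are smooth and even in $t$. With $\gamma=\kappa_1^{(q-1)/(q+3)}$, their values at $0$ are
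$$\gamma,\qquad \frac{2(N-1)}{q+3}\gamma,\qquad \frac{2(N-1)\big((N-2)q-N\big)}{(q+3)^2}\gamma^2 .$$
This gives (i) and (ii). If $b>1$ the third value is positive, so $P'>0$. If $b=1$, then $t\asymp e^{\gamma s}$ and $P'=(\gamma+o(1))\,tP_t$. So (iii) follows by inspecting the first non-constant term of the Taylor series of $P$, with $\nu=\ell\gamma$.
\end{proof}

\begin{propo}\label{weyl}
Let $n\geq4$, $q=\frac{n+2}{n-2}$ and $\lambda={\bf s}_g/a_n$. Suppose that $M_1=\{x\}$ and let $\omega=\omega(x)$. If $\omega<\infty$, then $P=P(0)-c\,t^{2\omega+4}+O(t^{2\omega+6})$ with $c>0$. If $\omega=\infty$, then $P-P(0)$ vanishes to infinite order.
\end{propo}

\begin{proof}
Define $r$ by $dr/r=\sigma^{-1/(n-1)}dt/t$ and $r/t\to1$ as $t\to 0$. Since $r/t$ is smooth and even, $\hat g=(r/t)^2\sigma^{-2/(n-1)}g$ is a smooth invariant metric near $x$, and $r$ is the $\hat g$-distance to $x$. Write $\hat g=dr^2+r^2\gamma_r$ in polar normal coordinates, so that $\gamma_0$ is the round metric of $S^{n-1}$. By construction $\gamma_r$ has the same volume as $\gamma_0$. Since $G$ is transitive on $S^{n-1}$, it also has the same volume element.

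By (\ref{conj}) with $v=1$, the function $a_nP$ is the scalar curvature of $\psi^{-4/(n-2)}g$. This metric is a constant multiple of $(d\log r)^2+\gamma_r$, whose slices are minimal. So, for a constant $c_0>0$,
\begin{equation}\label{scal}
c_0P={\bf s}_{\gamma_r}-\tfrac14|r\partial_r\gamma_r|^2_{\gamma_r}.
\end{equation}
Note that $\omega$ is a conformal invariant. If $\gamma_r-\gamma_0$ vanishes to infinite order, then so do $W$ and $P-P(0)$. Otherwise $\gamma_r=\gamma_0+r^jT+O(r^{j+1})$, where $j\geq2$ and $T\neq0$ is invariant and traceless.

Write $T$ as the sum of a traceless divergence-free tensor $T_0$ and the traceless part of a Lie derivative $L_Z\gamma_0$. After averaging over $G$ we may take $Z$ invariant. Then $\operatorname{div}Z$ is constant, hence zero, and $T=T_0+L_Z\gamma_0$. The round metric is a critical point of the normalized total scalar curvature. The Hessian there has $L_Z\gamma_0$ in its kernel, and its value on $T_0$ is a negative multiple of $\int(|\nabla T_0|^2+2|T_0|^2)$ \cite[Theorem 4.60]{Besse}. As ${\bf s}_{\gamma_r}$ is constant on $S^{n-1}$, we get ${\bf s}_{\gamma_r}={\bf s}_{\gamma_0}-c_1r^{2j}+O(r^{2j+1})$ with $c_1\geq0$. The last term of (\ref{scal}) is $-\frac14j^2|T|^2r^{2j}+O(r^{2j+1})$. Thus $P=P(0)-ct^{2j}+O(t^{2j+2})$ with $c>0$.

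It remains to see that $\omega=j-2$. In normal coordinates $y$ we have $\hat g_{ab}=\delta_{ab}+O(r^j)$, so the curvature is $O(r^{j-2})$ and $\omega\geq j-2$. Suppose that $W=O(r^{j-1})$, and let $A$ be the part of degree $j-2$ of the Schouten tensor of $\hat g$. The Cotton tensor is a multiple of $\operatorname{div}W$, so it is $O(r^{j-2})$. This gives $\partial_aA_{bc}=\partial_bA_{ac}$. Hence $A$ is the Euclidean Hessian of $A(y,y)/(j(j-1))$. This function is homogeneous and invariant, so it equals $c_2r^j$, and
$$\operatorname{Ric}(\partial_r,\partial_r)=c_2\,j\big((n-2)(j-1)+n+j-2\big)r^{j-2}+O(r^{j-1}).$$
On the other hand the distance spheres have mean curvature $(n-1)/r$, so the Riccati equation gives $\operatorname{Ric}(\partial_r,\partial_r)=-\frac14|\partial_r\gamma_r|^2_{\gamma_r}=O(r^{2j-2})$. Therefore $c_2=0$, and the whole curvature tensor is $O(r^{j-1})$. The Jacobi equation then yields $\hat g_{ab}=\delta_{ab}+O(r^{j+1})$, which contradicts $T\neq0$.
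\end{proof}

\begin{proof}[Proof of Corollary \ref{yamabe}]
For $q=\frac{n+2}{n-2}$ an end orbit is critical if it is a point, and subcritical otherwise. By Proposition \ref{weyl}, a fixed point is oscillatory if and only if $2\omega+4<(n-2)/2$, that is, $n>4\omega+10$. (For $n=3$ both conditions fail trivially.) No orbit is smaller than a point. So the three cases in the corollary are the cases (a), (b) and (c) of Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix any $t_0\in(0,d)$ and let $s_0=s(t_0)$. We write $\cA(u)=\int_M(|\nabla u|^2+\lambda u^2)$.

For $\alpha>0$ put $(u_\alpha,\rho\,\partial_tu_\alpha)=r(\sin\varphi,\cos\varphi)$, where $r>0$, $\varphi$ is continuous in $t$ and $\varphi(0)=\pi/2$. Let $R(\alpha)=(\varphi_1(\alpha),r_1(\alpha))$ be the value of $(\varphi,r)$ at $t_0$. Define $S(\beta)=(\varphi_2(\beta),r_2(\beta))$ in the same way from $u^*_\beta$, with $\varphi(d)=\pi/2$. We write $R_j=R+(j\pi,0)$ and $S_j=S+(j\pi,0)$.

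At a zero of the solution we have $\varphi_t=1/\rho>0$. Hence $\varphi_1>0$ and $\varphi_2<\pi$. For the same reason, the angle of an invariant solution with $u(0)>0$ and $k$ zeroes goes from $\pi/2$ to $\pi/2+k\pi$. So these solutions correspond exactly to the pairs $\alpha,\beta>0$ such that
\begin{equation}\label{match}
R(\alpha)=S_k(\beta),
\end{equation}
through $u=u_\alpha=(-1)^ku^*_\beta$.

As $\alpha,\beta\to0$, the functions $u_\alpha/\alpha$ and $u^*_\beta/\beta$ converge to solutions $\xi_1$ and $\xi_2$ of $(\rho\xi_t)_t=\rho\lambda\xi$. So $R$ and $S$ extend continuously to $0$, where they lie on the axis $r=0$. Since $\cA$ is positive definite, $\xi_1>0$ on $[0,t_0]$ and $\xi_2>0$ on $[t_0,d]$. Evaluating $\cA$ on the function obtained by joining $\xi_1/\xi_1(t_0)$ and $\xi_2/\xi_2(t_0)$ gives $\cot\varphi_1(0)-\cot\varphi_2(0)>0$. Thus
\begin{equation}\label{start}
0<\varphi_1(0)<\varphi_2(0)<\pi .
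\end{equation}
By uniqueness for (\ref{ODE}), the curves $R_j$ are pairwise disjoint, and so are the curves $S_j$.

\begin{lemma}\label{gaps}
If $k\in\cZ$, then $0,\dots,k-1\in\cZ$.
\end{lemma}

\begin{proof}
Let $R(\alpha)=S_k(\beta)$, and restrict $R$ to $[0,\alpha]$ and $S$ to $[0,\beta]$. By compactness there is a largest $l\geq k$ such that the restricted curves $R$ and $S_l$ meet. Then $R\cup S_l$ contains a path $\Gamma$ in the half-plane $r\geq0$ from $R(0)$ to $S_l(0)$. For $1\leq j\leq l$, the endpoints of $\Gamma$ and of $\Gamma+(j\pi,0)$ alternate along the axis, by (\ref{start}). So these two paths meet. But $R\cap R_j$ and $S_l\cap S_{l+j}$ are empty, and so is $R\cap S_{l+j}$ by the choice of $l$. Hence $R_j$ meets $S_l$, and by (\ref{start}) this happens off the axis. Therefore $l-j\in\cZ$.
\end{proof}

Next we study the curve $R$ for large $\alpha$. Let $w=\partial_\alpha v_\alpha$ and
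$$X=\partial_\alpha H=v'w'+(|v|^{q-1}-P)vw,\qquad Y=v'w-vw'.$$
Since $Y=\rho\,(u_t\,\partial_\alpha u-u\,\partial_\alpha u_t)$, we have $d\varphi_1/d\alpha=Y(s_0)/r_1^2$.

\begin{lemma}\label{sub}
Let $M_1$ be subcritical. Then $H(s_0)\to\infty$ as $\alpha\to\infty$, and for all large $\alpha$ we have $X(s_0)>0$ and $Y(s_0)>0$.
\end{lemma}

\begin{proof}
Set
$$\theta=\frac2{q-1},\qquad K=\frac{v'^2}2+\frac{|v|^{q+1}}{q+1},\qquad \Omega=K^{\frac1{2\theta+2}},\qquad Q=(q+1)v'w-2vw'.$$
Then $v^2\leq CK\Omega^{-2}$ and $|vv'|\leq CK\Omega^{-1}$. From (\ref{EF}) and its linearization,
\begin{equation}\label{der}
K'=Pvv',\qquad X'=-P'vw,\qquad Q'=(q-1)(X+2Pvw).
\end{equation}
We also have the algebraic identities
\begin{align}
2\big((q+1)K-Pv^2\big)w&=2vX+v'Q,\label{id1}\\
2(q+1)KY&=(v'^2+|v|^{q+1})Q-(q-1)vv'(X+Pvw).\label{id2}
\end{align}
Let $\Lambda$ be a large constant. The constants $C$ below do not depend on $\Lambda$, $\alpha$ or $s_1$. Suppose that at some $s_1\in(0,s_0)$
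\begin{equation}\label{cone}
s\Omega>2\Lambda,\qquad X>0,\qquad \zeta:=\frac{Q}{(q-1)sX}\in\left(\tfrac12,2\right).
\end{equation}
By (\ref{der}) and Proposition \ref{ends}(i) we have $|\Omega'|\leq Cs^{-2}$. So $\Omega\geq\Lambda/s_1$, and in particular $s\Omega\geq\Lambda$, on $[s_1,s_0]$. There $|P|v^2\leq CK/\Lambda^2$. As long as $X>0$ and $\frac12\leq\zeta\leq2$, identity (\ref{id1}) gives
$$|vw|\leq C(\Omega^{-2}X+\Omega^{-1}Q)\leq Cs^2X/\Lambda,$$
and then (\ref{der}) gives
$$sX'/X=O(1/\Lambda),\qquad s\zeta'=1-\zeta+O(1/\Lambda).$$
For large $\Lambda$ it follows that $X>0$ and $\frac12<\zeta<2$ on all of $[s_1,s_0]$. The first term on the right of (\ref{id2}) is then at least $sKX/C$, while the second is $O(sKX/\Lambda)$. So $Y(s_0)>0$. We fix such a $\Lambda$. Since $\Omega(s_0)\geq\Lambda/s_1$, the lemma will follow if (\ref{cone}) holds for all large $\alpha$ at a point $s_1=s_1(\alpha)$ which tends to $0$.

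Let $N=N_1$, let $b<1$ be as in the proof of Proposition \ref{ends}, and put $\varepsilon=\alpha^{-1/\theta}$ and $\eta=\varepsilon^{1-b}$. Let $U(r)$ be the radial solution of $\Delta U+|U|^{q-1}U=0$ in $\re^N$ with $U(0)=1$. By continuous dependence for the rescaled integral equation and its linearization,
$$\alpha^{-1}u_\alpha(\varepsilon r)\to U,\qquad (\partial_\alpha u_\alpha)(\varepsilon r)\to U+rU_r/\theta\qquad\text{in } C^1_{loc}[0,\infty).$$
In the variable $s$ this says that
$$\eta^\theta v(\eta s)\to V,\qquad \alpha\eta^\theta w(\eta s)\to\tfrac{1-b}{\theta}(\theta V+sV')\qquad\text{in } C^1_{loc}(0,\infty).$$
Here $V$ and $s$ are constant multiples of $r^{\theta b}U$ and $r^{1-b}$, and $V$ solves (\ref{EF}) with the potential $P_0(s)=\lim\eta^2P(\eta s)$, a multiple of $s^{-2}$. The conditions (\ref{cone}) are open and invariant under this rescaling. So it is enough to check them at one point for the pair $(V,\theta V+sV')$. For this pair a direct computation gives
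$$X=\theta\big((q+1)K-P_0V^2\big),\qquad Q=(q-1)sX .$$
Hence we only need to show that $s\Omega\to\infty$ as $s\to\infty$.

The function $y=r^\theta U$ is a constant multiple of $s^\theta V$. In the variable $\log r$ it solves
$$\ddot y-(2\theta+2-N)\dot y+\theta(\theta+2-N)y+|y|^{q-1}y=0,$$
and $2\theta+2-N>0$ because $q<p_1$. So the energy $\frac12\dot y^2+\frac12\theta(\theta+2-N)y^2+\frac1{q+1}|y|^{q+1}$ increases strictly from its limit $0$ at $r=0$. If it stayed bounded, then by LaSalle's principle the orbit would accumulate at an equilibrium. This is impossible, since all equilibria have non-positive energy. Thus $|y|+|\dot y|\to\infty$, which means that $s\Omega\to\infty$.
\end{proof}

At a critical orbit we will use the following estimate, where $\mu=\mu_1$. For a solution of (\ref{EF}) let $E=v'^2+\mu^2v^2+\frac2{q+1}|v|^{q+1}$. Then $E'=2(P+\mu^2)vv'$, so $|E'|\leq(2\mu+|P-\mu^2|/\mu)E$. As $P-\mu^2=O(t^2)$ is integrable on $(-\infty,s_0]$,
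\begin{equation}\label{growth}
E(s)\leq C\,E(z)\,e^{2\mu|s-z|}\qquad\text{for all } s,z\leq s_0 .
\end{equation}

\begin{lemma}\label{nonsub}
Suppose that $M_1$ is not subcritical. Then $v_\alpha$ and $v_\alpha'$ are bounded on $(-\infty,s_0]$, uniformly in $\alpha$. If moreover $M_1$ is not oscillatory, then the number of zeroes of $v_\alpha$ in $(-\infty,s_0]$ is bounded uniformly in $\alpha\neq0$.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{energy}), since $H(-\infty)=0$ and $P'$ is integrable. By Sturm comparison, it bounds the number of zeroes in any fixed interval $[s_1,s_0]$. So it is enough to find $s_1$ such that each $v=v_\alpha$ has at most one zero in $(-\infty,s_1]$. We use Proposition \ref{ends}(iii).

If $P'>0$ on $(-\infty,s_1]$, then $H\leq0$ there. Since $H>0$ at a zero, there are no zeroes.

In the other case $M_1$ is critical and $|P'|\leq Ce^{\mu s}$. Let $z\leq s_0$ be a zero of $v$ and $\delta=|v'(z)|$. By (\ref{growth}) and the uniform bound,
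$$\delta^2=2H(z)=-\int_{-\infty}^zP'v^2\,ds\leq C\int_{-\infty}^ze^{\mu s}\min\{1,\delta^2e^{2\mu(z-s)}\}\,ds\leq Ce^{\mu z}\delta .$$
So $\delta\leq Ce^{\mu z}$. Applying (\ref{growth}) again, now to the right of $z$, we get $|v(s)|\leq Ce^{\mu s}$ on $[z,s_0]$, with $C$ independent of $\alpha$ and $z$. Choose $s_1$ such that $(Ce^{\mu s})^{q-1}<P(s)$ for $s\leq s_1$. If $z<s_1$, then the coefficient in $v''=(P-|v|^{q-1})v$ is positive on $[z,s_1]$, so $v$ has no second zero in this interval.
\end{proof}

We turn to existence, and assume in the next two lemmas that $q\leq p_G$. Let $\mathcal H$ be the space of invariant functions in $H^1(M)$. By (\ref{rho}), near $M_i$ they are the radial $H^1$ functions on a ball of $\re^{N_i}$. So $\mathcal H$ embeds continuously in $L^{q+1}(M)$, whose norm we denote by $\|\cdot\|$. For an interval $I\subset[0,d]$ put
$$\varsigma=\frac{q-1}{q+1},\qquad J(u)=\left(\frac{\cA(u)}{\|u\|^2}\right)^{1/\varsigma},\qquad \cE(I)=\inf\{J(u):\ 0\neq u\in\mathcal H,\ u=0\text{ outside } I\}.$$
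Let $B_i=\infty$ if $M_i$ is subcritical. If $M_i$ is critical, let $B_i=\vol(M_i)\,\mathcal S_{N_i}^{N_i/2}$, where $\mathcal S_N$ is the best constant in the Sobolev inequality $\mathcal S_N\|u\|_{2N/(N-2)}^2\leq\|\nabla u\|_2^2$ on $\re^N$. Put $B=\min\{B_1,B_2\}$.

\begin{lemma}\label{cc}
If the lengths of the intervals $I_j$ tend to $0$, then $\liminf\cE(I_j)\geq B$. If $\cE(I)<B$, then $\cE(I)$ is attained by a function which solves (\ref{ODE}) and is positive in the interior of $I$. This function is $C^2$ on $\overline I$, and its derivative vanishes at the points of $\overline I\cap\{0,d\}$.
\end{lemma}

\begin{proof}
Suppose that $u_j\rightharpoonup0$ in $\mathcal H$. Then $u_j\to0$ in $L^2$ and locally uniformly in $(0,d)$. Take cut-off functions $\chi_1,\chi_2$ around $M_1,M_2$ with small disjoint supports. We have
$$\|u_j\|^2\leq\sum_i\|\chi_iu_j\|^2+o(1),\qquad \sum_i\int_M|\nabla(\chi_iu_j)|^2\leq\cA(u_j)+o(1).$$
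If $M_i$ is subcritical, then $\|\chi_iu_j\|\to0$ by Rellich's theorem. If it is critical, (\ref{rho}) gives $\|\chi_iu_j\|^2\leq(1+\varepsilon)B_i^{-\varsigma}\int_M|\nabla(\chi_iu_j)|^2$, where $\varepsilon\to0$ as the support shrinks. Therefore
\begin{equation}\label{conc}
\|u_j\|^2\leq B^{-\varsigma}\cA(u_j)+o(1).
\end{equation}
This implies the first statement, because a bounded sequence supported in the intervals $I_j$ converges weakly to $0$.

Now let $u_j\rightharpoonup u$ be a minimizing sequence for $\cE(I)$, with $u_j\geq0$ and $\|u_j\|=1$. Let $x=\|u\|^{q+1}$. By the Brezis--Lieb lemma $\|u_j-u\|^{q+1}\to1-x$. So (\ref{conc}), applied to $u_j-u$, gives
$$\cE(I)^\varsigma\geq\cE(I)^\varsigma x^{\frac2{q+1}}+B^\varsigma(1-x)^{\frac2{q+1}}.$$
Hence $x=1$ and $u$ is a minimizer. A multiple of $u$ solves (\ref{ODE}) weakly in $I$. If $\overline I$ contains the endpoint corresponding to $M_i$, then near it $u$ is a weak solution on a ball of $\re^{N_i}$ of a uniformly elliptic equation with at most critical growth. So it is bounded by the Brezis--Kato theorem, and hence $C^2$. Positivity follows from uniqueness for (\ref{ODE}).
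\end{proof}

\begin{lemma}\label{exist}
Suppose that $B=\infty$, or that $M_1$ is oscillatory and $B=B_1$. Then every $k\geq0$ belongs to $\cZ$.
\end{lemma}

\begin{proof}
Let $\cE_k$ be the infimum of $\sum_{i=0}^k\cE(I_i)$ over the partitions of $[0,d]$ into $k+1$ consecutive intervals $I_0,\dots,I_k$, and let $\cE_{-1}=0$. We prove by induction that
\begin{equation}\label{strict}
\cE_k<\cE_{k-1}+B,
\end{equation}
and that $\cE_k$ is attained by a partition with $\cE(I_i)<B$ for all $i$.

First we show that (\ref{strict}) implies the second assertion. If we join $I_i$ to a neighbour, the value of $\cE$ on that neighbour does not increase. So $\sum_j\cE(I_j)\geq\cE_{k-1}+\cE(I_i)$ for every partition and every $i$. Along a minimizing sequence all the $\cE(I_i)$ therefore stay below a constant smaller than $B$, and by Lemma \ref{cc} no interval collapses. Moreover $\cE(I)$ depends continuously on those endpoints of $I$ which lie in $(0,d)$. This is seen by composing with diffeomorphisms which are $C^1$-close to the identity and equal to it near $0$ and $d$. So a limit partition has the required properties.

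Next we prove (\ref{strict}), assuming both assertions for $k-1$ if $k\geq1$. There is nothing to prove if $B=\infty$, so let $M_1$ be oscillatory and $\mu=\mu_1$. Let $V$ be the positive even solution of $V''=\mu^2V-V^q$ which decays at infinity. Then $V,V'=O(e^{-\mu|s|})$. Under the transformation of Section 2, with $\rho=\kappa_1t^{N_1-1}$ and $\lambda=0$, it corresponds to an extremal function of the Sobolev inequality \cite{Ta}. Thus
$$\int_\re(V'^2+\mu^2V^2)\,ds=\int_\re V^{q+1}ds=B_1 .$$
For large $L$ let $I^L\subset[0,d]$ be the interval $\{s\leq-L\}$. Cut off $V(s+2L)$ within distance $1$ of the ends of $[-3L,-L]$, and call the result $v$. This changes the two integrals by $O(e^{-2\mu L})$. For $u=v/\psi$ we have $\cA(u)=\int(v'^2+Pv^2)ds$ and $\|u\|^{q+1}=\int v^{q+1}ds$. Since $\mu^2-P\asymp e^{\nu s}$, we obtain
$$\cE(I^L)\leq B_1+Ce^{-2\mu L}-ce^{-2\nu L},\qquad c>0 .$$
As $\nu<\mu$, this proves (\ref{strict}) for $k=0$. For $k\geq1$, let $I_0$ be the first interval of an optimal partition for $\cE_{k-1}$. The minimizer for $\cE(I_0)$ is $C^1$ up to $t=0$. Multiply it by a cut-off function which is $0$ for $s\leq-L$ and $1$ for $s\geq-L+1$. Since $t^{N_1-2}\asymp e^{2\mu s}$, this shows that $\cE(I_0\setminus I^L)\leq\cE(I_0)+Ce^{-2\mu L}$. Dividing $I_0$ into $I^L$ and $I_0\setminus I^L$, we find
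$$\cE_k\leq\cE_{k-1}+B_1+Ce^{-2\mu L}-ce^{-2\nu L}.$$
For large $L$ this gives (\ref{strict}), and the induction is complete.

Finally take an optimal partition for $\cE_k$, with division points $t_1<\dots<t_k$, and let $U_0,\dots,U_k$ be the solutions given by Lemma \ref{cc}. Transport the intervals and the functions by the flow of a vector field $\xi\partial_t$, supported near $t_i$ and with $\xi(t_i)=1$. By minimality, the derivative of $\sum_jJ(U_j)$ at time $0$ vanishes. Integrating by parts and using (\ref{ODE}), this derivative is
$$\frac{q+1}{q-1}\,\rho(t_i)\big(\partial_tU_i(t_i)^2-\partial_tU_{i-1}(t_i)^2\big).$$
So $\sum_j(-1)^jU_j$ is $C^1$. It is therefore an invariant solution with exactly $k$ zeroes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is Lemma \ref{gaps}. In case (a) we have $B=\infty$. In case (b), say that $M_1$ is oscillatory and $M_2$ is not smaller. Then $M_2$ is subcritical, or it is critical with $\vol(M_2)\geq\vol(M_1)$, so $B=B_1$. In both cases Lemma \ref{exist} gives existence.

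For uniqueness in (a), let $H_1(\alpha)$ and $H_2(\beta)$ be the energies at $s_0$ of $u_\alpha$ and $u^*_\beta$. By Lemma \ref{sub} both tend to $\infty$. By the same lemma there is $A$ such that, on $[A,\infty)$, the functions $H_1,H_2,\varphi_1$ are strictly increasing and $\varphi_2$ is strictly decreasing. (Reversing $s$ preserves $X$ and changes the sign of $Y$.) Equation (\ref{match}) implies
$$H_1(\alpha)=H_2(\beta),\qquad \varphi_1(\alpha)-\varphi_2(\beta)=k\pi .$$
A bound on one of $\alpha,\beta$ thus gives a bound on the other, and then on $k$. So for large $k$ every solution has $\alpha,\beta>A$. In this range the first equation makes $\beta$ an increasing function of $\alpha$, and then the second has at most one solution.

A non-zero invariant solution of the linearized equation would be a multiple of both $\partial_\alpha u_\alpha$ and $\partial_\beta u^*_\beta$. The product $XY$ is quadratic in $w$ and even in $v$, so its value at $s_0$ would be both positive and negative. This proves nondegeneracy.

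In case (c) we may assume that $M_1$ is not subcritical. By Lemma \ref{nonsub}, the invariant solutions have bounded energy at $s_0$ and a bounded number of zeroes in $[0,t_0]$. If $M_2$ is not subcritical, the same lemma bounds the number of zeroes in $[t_0,d]$. If $M_2$ is subcritical, Lemma \ref{sub} shows that $\beta=|u(d)|$ is bounded. Then $\varphi_2(\beta)$ is bounded, and again so is the number of zeroes in $[t_0,d]$.
\end{proof}

\section{Proof of Theorem \ref{rest}}

Under the hypotheses of the theorem, $M_2$ is either supercritical, or critical with smaller volume than $M_1$. So $s$ ranges over $\re$, and $\mu_2<\mu:=\mu_1$. We first show that a zero close to $M_1$ forces a certain amount of energy.

\begin{lemma}\label{cost}
Let $\Lambda>0$. For all sufficiently negative $a$ the following holds: if $\alpha\neq0$ and $v_\alpha$ has a zero in $(-\infty,a]$, then $H(a)>\Lambda e^{(\nu+2\mu)a}$.
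\end{lemma}

\begin{proof}
Fix $\bar\mu\in(\nu,\mu)$, $\delta>0$ and $s_1<0$ such that $-P'\asymp e^{\nu s}$ and $P\geq\bar\mu^2+\delta^{q-1}$ on $(-\infty,s_1]$. On this half-line $H$ is increasing, and $v=v_\alpha$ and $v'$ are uniformly bounded. Suppose that $v$ has a zero in $(-\infty,a]$ and that $H(a)\leq\Lambda e^{(\nu+2\mu)a}$. The constants below may depend on $\Lambda$, but not on $a$ or $\alpha$.

From $2H(a)=-\int_{-\infty}^aP'v^2$ we get $\int_{a-1}^av^2\leq Ce^{2\mu a}$. Since $|v''|\leq C|v|$, this implies $|v(a)|+|v'(a)|\leq Ce^{\mu a}$. By (\ref{growth}), $|v(s)|\leq Ce^{\mu s}$ on $[a,s_1]$. After decreasing $s_1$, by an amount which depends only on $\Lambda$, we have $|v|<\delta$ on $[a,s_1]$.

Between $-\infty$ and the zero, $|v|$ has a positive local maximum, and there $|v|^{q-1}\geq P>\delta^{q-1}$. So there is a last point $x<a$ at which $|v|=\delta$. As $v'$ is bounded, $2H(x)\geq ce^{\nu x}$ with $c>0$. On $[x,s_1]$ we then have $v'^2\geq ce^{\nu x}+\bar\mu^2v^2$. Hence $v$ is monotone there, and
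$$s_1-x\leq\int_{-\delta}^{\delta}\frac{dv}{\sqrt{ce^{\nu x}+\bar\mu^2v^2}}\leq C-\frac{\nu}{\bar\mu}\,x .$$
Since $\nu<\bar\mu$, this bounds $x$, and therefore $a$, from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rest}]
{\it A metric for which every $k$ occurs.} Choose $\beta>0$ and $t_0$ such that $\partial_tu^*_\beta(t_0)\neq0$. By Lemma \ref{nonsub}, $r_1$ is bounded. We claim that $\varphi_1$ is unbounded. Take the double of a disc bundle around $M_1$, with a symmetric invariant metric which equals $g$ on both copies of $\{t\leq t_0\}$. By Theorem \ref{main}(b) it carries solutions with arbitrarily many zeroes. By Lemma \ref{nonsub} and Sturm comparison, only a bounded number of these lie between the two copies. This proves the claim.

Given $\tau>0$ and a small $\varepsilon>0$, rescale the metrics of the orbits over $(t_0,t_0+\varepsilon)$ so that the new volume function satisfies $\tilde\rho\leq\rho$ and $\int_{t_0}^{t_0+\varepsilon}dt/\tilde\rho=\tau$. This does not change $R$. In the variable $dx=dt/\tilde\rho$, equation (\ref{ODE}) on this interval reads $u_{xx}=\tilde\rho^2(\lambda u-|u|^{q-1}u)$, and $\int\tilde\rho^2dx=O(\varepsilon)$. So, as $\varepsilon\to0$, the new value of $u^*_\beta$ at $t_0$ tends to $u^*_\beta(t_0)-\tau\rho(t_0)\partial_tu^*_\beta(t_0)$. Taking $\tau$ large and then $\varepsilon$ small, we obtain a metric for which $r_2(\beta)>\sup r_1$.

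For $k\geq0$ consider the rectangle $[0,(k+1)\pi]\times[0,r_2(\beta)]$. The curve $R$ starts on its bottom side and next meets the boundary on the right side. By (\ref{start}), $S_k$ starts on the bottom side to the right of $R(0)$, and it next meets the boundary on the left side or on the top. So the two curves intersect, and $k\in\cZ$.

\medskip

{\it A metric for which $\cZ$ is finite.} The constant solution corresponds to $\bar v=\lambda^{1/(q-1)}\psi$. Let $\tilde v$ be any smooth positive function on $\re$ which equals $\bar v$ on a half-line $(-\infty,a]$ and equals a translate of $\bar v$ near $+\infty$. Then $\tilde v$ arises in the same way from an invariant metric $\tilde g$ which equals $g$ on $\{s\leq a\}$ and near $M_2$. Indeed, with $\tilde\psi=\lambda^{-1/(q-1)}\tilde v$, it suffices to take $\tilde\psi^{(q-1)/2}ds$ as the new element of normal length and to rescale the orbits to have volume $\tilde\psi^{(q+3)/2}$. By (\ref{conj}), the potential of $\tilde g$ is $\tilde P=\tilde v''/\tilde v+\tilde v^{q-1}$. We will build $\tilde v$ from two halves, in such a way that $\tilde P$ is almost non-increasing.

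Let $a$ be very negative, $\varepsilon=e^{(\nu+2\mu)a}$ and $P_*=P(a+1)$. Then $P_*>\max\{\mu_2^2,\mu^2/2\}$. Fix $\delta>0$ with $(2\delta)^{q-1}<\mu^2/2$. Fix also a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The constants below are independent of $a$.

For the left half, continue $\bar v|_{(-\infty,a]}$ as a solution of (\ref{EF}) with the non-increasing potential $\chi(s-a)P+(1-\chi(s-a))P_*$. Since $\bar v(a)\asymp\bar v'(a)\asymp e^{\mu a}$, this solution is $O(e^{\mu a})$ on $[a,a+1]$, and it is convex and increasing from $a$ until it reaches the value $\delta$. Its energy after $a+1$ is a constant $H_0=O(\varepsilon)$. Between the values $\delta$ and $2\delta$ we continue it instead as the increasing solution of
$$\frac{\tilde v'^2}2=\frac{P_*\tilde v^2}2-\frac{\tilde v^{q+1}}{q+1}+H_0\,\chi(\tilde v/\delta-1).$$
There $\tilde P=P_*+H_0\chi'(\tilde v/\delta-1)/(\delta\tilde v)$, which has total variation $O(|H_0|)$. From the value $2\delta$ on, $\tilde v$ follows the positive homoclinic solution of $v''=P_*v-v^q$, and we stop at its maximum.

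For the right half, let $L$ be large. Continue $\bar v|_{[L+1,\infty)}$ to the left with the potential $\chi(s-L)P_*+(1-\chi(s-L))P$. Since $P<P_*$ on $[L,\infty)$, the positive part of the derivative of this potential has integral at most $\int_L^\infty|P'|$. As $L\to\infty$, the functions $\tilde v(L+\cdot)/\bar v(L+1)$ converge in $C^1[0,1]$ to the solution of
$$y''=\big(\chi P_*+(1-\chi)\mu_2^2\big)y,\qquad y(1)=1,\quad y'(1)=-\mu_2 .$$
This solution is positive and has $y'(0)<0$. So we can choose $L$ such that $\tilde v>0$ on $[L,\infty)$, $\tilde v(L)<\delta$, $\tilde v'(L)<0$, and both $\int_L^\infty|P'|$ and the absolute value of the energy at $L$ are at most $\varepsilon$. We now proceed to the left exactly as we did to the right in the first half, up to the maximum of the same homoclinic solution. After a translation the two halves join smoothly.

The resulting potential satisfies $|\tilde P|\leq C$ and $\int_\re(\tilde P')_+\leq C\varepsilon$. Every invariant solution for $\tilde g$ has $H(+\infty)=0$. So (\ref{energy}) gives $H(a)\leq\Lambda\varepsilon$, with $\Lambda$ independent of $a$. On $(-\infty,a]$ the solution coincides with some $v_\alpha$. If $a$ was chosen negative enough, Lemma \ref{cost} shows that a non-zero solution has no zeroes there. The number of its zeroes in $[a,\infty)$ is bounded by Lemma \ref{nonsub}, applied to $\tilde g$ at $M_2$. Hence $\cZ$ is finite for $\tilde g$.
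\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} B. Ammann, E. Humbert, {\it The second Yamabe invariant}, J. Funct. Anal. 235 (2006), 377--412.

\bibitem{ABP} F. V. Atkinson, H. Brezis, L. A. Peletier, {\it Nodal solutions of elliptic equations with critical Sobolev exponents}, J. Differential Equations 85 (1990), 151--170.

\bibitem{Besse} A. L. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem{CeSoSt} G. Cerami, S. Solimini, M. Struwe, {\it Some existence results for superlinear elliptic boundary value problems involving critical exponents}, J. Funct. Anal. 69 (1986), 289--306.

\bibitem{CF} M. Clapp, J. C. Fern\'andez, {\it Multiplicity of nodal solutions to the Yamabe problem}, arXiv:1612.02102.

\bibitem{CSS} M. Clapp, A. Salda\~na, A. Szulkin, {\it Phase separation, optimal partitions, and nodal solutions to the Yamabe equation on the sphere}, arXiv:1910.07101.

\bibitem{Co} C. V. Coffman, {\it Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. 46 (1972), 81--95.

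\bibitem{Ding} W. Ding, {\it On a conformally invariant elliptic equation on $\re^n$}, Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{EGPV} P. Esposito, N. Ghoussoub, A. Pistoia, G. Vaira, {\it Sign-changing solutions for critical equations with Hardy potential}, arXiv:1709.04888.

\bibitem{FPP} J. C. Fern\'andez, O. Palmas, J. Petean, {\it Supercritical elliptic problems on the round sphere and nodal solutions to the Yamabe problem in projective spaces}, arXiv:1908.08091.

\bibitem{FPT} J. C. Fern\'andez, O. Palmas, J. Torres Orozco, {\it Equivariant solutions to the optimal partition problem for the prescribed $Q$-curvature equation}, arXiv:2305.06573.

\bibitem{FP} J. C. Fern\'andez, J. Petean, {\it Low energy nodal solutions to the Yamabe equation}, arXiv:1807.06114.

\bibitem{J} J. Julio-Batalla, {\it A note on sign-changing solutions to supercritical Yamabe-type equations}, arXiv:2401.09612.

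\bibitem{JP} J. Julio-Batalla, J. Petean, {\it Nodal solutions of Yamabe-type equations on positive Ricci curvature manifolds}, arXiv:2002.01654.

\bibitem{Ne} Z. Nehari, {\it Characteristic values associated with a class of nonlinear second-order differential equations}, Acta Math. 105 (1961), 141--175.

\bibitem{NP} S. L. N. Neves, A. Pistoia, {\it Nondegeneracy of low-energy nodal solutions to the Yamabe equation}, arXiv:2610.40960.

\bibitem{St} P. Stefaniak, {\it Geometrically distinct unbounded continua of solutions for Yamabe-type equations}, arXiv:2610.03292.

\bibitem{Ta} G. Talenti, {\it Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\end{thebibliography}

\end{document}
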